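\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[textwidth=15.5cm,hcentering,top=1in,bottom=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fVPin}{f^{\mathrm{VP}}_{\mathrm{in}}}
\newcommand{\gVP}{g^{\mathrm{VP}}}
\newcommand{\ETin}{E_{\mathrm{in},T}}
\newcommand{\Bin}{B_{\mathrm{in}}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\I}{\mathcal I}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\title[The electrostatic limit for arbitrary radial equilibria]{Scattering and the electrostatic limit for the linearised Vlasov--Maxwell system: arbitrary radial equilibria}
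\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Vlasov--Maxwell system on $\R^3$ is linearised about any non-negative radial $C^1$ equilibrium $\mu$ with $\jb v\nabla\mu\in L^1$. No monotonicity, analyticity or Penrose condition is imposed. For Newtonian and for relativistic transport, the perturbation stays within $O(c^{-1})$ of the electrostatic one for all time, and the term of order $c^{-1}$ is identified. The relativistic profile also converges to the Newtonian Vlasov--Poisson profile at rate $c^{-1}$, uniformly in time. These rates are sharp for every equilibrium. Scattering holds at every rate $t^{-\alpha}$ with $\alpha<1/2$, uniformly in $c$. The uniform limit was previously known for the Poisson equilibrium with Newtonian transport, with scattering rate $t^{-1/3}$. The proof uses sum rules for a spectral measure and a complex rotation of the wave number, and it never locates a root of the dispersion relation.
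\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The linearised systems and the limit $c\to\infty$}
A homogeneous collisionless plasma carries two kinds of small disturbance. The longitudinal ones are electrostatic and relax by Landau damping. The transverse ones are electromagnetic, and the Vlasov--Poisson model discards them. On a bounded time interval this is justified when the light speed $c$ is large, but the final state of the particles depends on the force integrated over all time. Smith~\cite{Smith} proved that the approximation survives this integration for the Poisson equilibrium $\pi^{-2}\jb v^{-4}$ with Newtonian transport, where the dispersion relations are polynomial equations. The purpose of this paper is to prove it for all radial equilibria, including the Maxwellian, and for the relativistic system.

Let $c\geq1$ and $\jb v=(1+|v|^2)^{1/2}$. A particle of momentum $v$ moves with velocity
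\[
u=u(v)=v/\gamma,\qquad \gamma=(1+\delta|v|^2)^{1/2}.
\]
The choice $\delta=0$ gives Newtonian transport and $\delta=c^{-2}$ gives relativistic transport. An equilibrium is called \emph{admissible} if
\begin{equation}\label{adm}
\mu\in C^1(\R^3)\text{ is radial},\qquad \mu\geq0,\qquad \int\mu\,dv=1,\qquad \int\jb v|\nabla\mu|\,dv<\infty .
\end{equation}
The last condition makes the linearised current converge absolutely. The profile may oscillate, vanish on shells or have compact support. The magnetic force drops out on linearising about $\mu$, which leaves
\begin{equation}\label{VM}
\begin{cases}
\p_tf+u\cdot\nabla_xf+E\cdot\nabla\mu=0,\\
\p_tB+c\nabla\times E=0,\qquad \nabla\cdot E=\int f\,dv,\\
-\p_tE+c\nabla\times B=\int uf\,dv,\qquad\nabla\cdot B=0 .
\end{cases}
\end{equation}
The data $(\fin,E_{\mathrm{in}},\Bin)$ are assumed to satisfy the two divergence constraints. The electrostatic system, with datum $\fVPin$, is
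\begin{equation}\label{VP}
\p_tf^{\mathrm{VP}}+u\cdot\nabla_xf^{\mathrm{VP}}+E^{\mathrm{VP}}\cdot\nabla\mu=0,\qquad E^{\mathrm{VP}}=\nabla\Delta^{-1}\int f^{\mathrm{VP}}dv .
\end{equation}
Write $E=E_L+E_T$ for the Helmholtz decomposition. Let $A$ be the divergence-free potential with $B=\nabla\times A$ and $E_T=-c^{-1}\p_tA$. The \emph{profile} of $f$ is
\begin{equation}\label{profile}
g(t,x,v):=f(t,x+tu,v)=\fin(x,v)-\nabla\mu(v)\cdot\int_0^tE(s,x+su)\,ds,
\end{equation}
and $\gVP$ is defined in the same way. The initial fields are taken to have locally integrable Fourier transforms. Solutions are understood mode by mode: at each frequency $k\neq0$, both systems reduce to uniquely solvable linear Volterra equations.

\subsection{Main results}
Fix an integer $N\geq0$. The letters $R$ and $V$ range over $2^{\mathbb Z}$. Let $\varphi$ be smooth and supported in $[1/2,2]$, with $\sum_R\varphi(r/R)=1$ for $r>0$, and let $P_R$ be the multiplier $\varphi(|k|/R)$. The data are measured by
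\begin{gather*}
\mathcal F:=\sum_RR^{1/2}\jb R^{N+3/2}\big(\|P_R\ETin\|_{L^1}+\|P_R\Bin\|_{L^1}\big),\\
[h]_q:=\sum_{l\leq N+3}\|\gamma^6\jb v^q\nabla_{x,v}^lh\|_{L^1_{x,v}},\qquad \mathcal D:=\mathcal F+[\fin]_2 .
\end{gather*}
An unlabelled norm $\|\cdot\|$ is that of $W^{N,\infty}_x$ at fixed $v$. All estimates are pointwise in $v$, so they may be integrated to give bounds in $L^p_vW^{N,\infty}_x$ for $1\leq p\leq\infty$.

\begin{theorem}[Scattering and the electrostatic limit]\label{main}
Let $\mu$ be admissible, $c\geq1$ and $\delta\in\{0,c^{-2}\}$. Let $g$ and $\gVP$ be the profiles of solutions of~\eqref{VM} and~\eqref{VP}, both with this $\delta$, and suppose $\mathcal D+[\fVPin]_1<\infty$. Below, $C_N$ depends only on $N$.
\begin{enumerate}[label=(\roman*)]
\item There is a scattering state $g(\infty)$ such that, for $0<\alpha<1/2$ and $t\geq0$,
\[
\|g(t)-\fin\|\leq C_N|\nabla\mu(v)|\,\mathcal D,\qquad
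\|g(t)-g(\infty)\|\leq C_{N,\mu,\alpha}\frac{|\nabla\mu(v)|}{\jb t^{\alpha}}\,\mathcal D .
\]
The same holds for $\gVP$, with $\fVPin$ and $[\fVPin]_1$ in place of $\fin$ and $\mathcal D$. As $t\to\infty$, $A(t)\to0$ in $W^{N,\infty}$, and if $N\geq1$ then $(E,B)(t)\to0$ in $W^{N-1,\infty}$.
\item For $0\leq t\leq\infty$,
\[
\|g(t)-\gVP(t)\|\leq\|\fin-\fVPin\|+C_N|\nabla\mu(v)|\Big([\fin-\fVPin]_1+\frac{\mathcal F}{c}+\frac{[\fin]_2}{c^2}\Big).
\]
\item If $\fin=\fVPin$, then for $0\leq t\leq\infty$, with the convention $A(\infty)=0$,
\[
\Big\|g(t)-\gVP(t)-\frac1c\nabla\mu(v)\cdot\big(A(t,x+tu)-\Ain(x)\big)\Big\|\leq\frac{C_N}{c^2}\jb v|\nabla\mu(v)|\,\mathcal D .
\]
\end{enumerate}
\end{theorem}

The two systems share their free transport here, so the left side of (ii) equals $\|f(t)-f^{\mathrm{VP}}(t)\|$ for finite $t$. In the next theorem the transports differ, and each profile is taken along its own characteristics.

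\begin{theorem}[The non-relativistic limit]\label{nonrel}
Let $\mu$ be admissible and $c\geq1$. Let $g$ be the profile for~\eqref{VM} with $\delta=c^{-2}$, and let $\gVP$ be the profile for~\eqref{VP} with $\delta=0$. Then, for $0\leq t\leq\infty$ and whenever the right side is finite,
\begin{align*}
\|g(t)-\gVP(t)\|\leq{}&\|\fin-\fVPin\|+C_N|\nabla\mu(v)|\,[\fin-\fVPin]_1\\
&+\frac{C_{N,\mu}}{c}\jb v|\nabla\mu(v)|\Big(\mathcal D+\|\jb v^{13}\fVPin\|_{W^{N+4,1}_{x,v}}\Big),
\end{align*}
where $\mathcal D$ and $[\,\cdot\,]_1$ are formed with $\delta=c^{-2}$.
\end{theorem}

\begin{remark}[Sharpness]
Take $\fin=\fVPin=0$ and fixed initial fields with $\Bin\neq0$. Then $\gVP=0$, and Theorem~\ref{main}(iii) with Fatou's lemma gives
\[
\liminf_{c\to\infty}c\,\|g(\infty)\|_{L^p_vW^{N,\infty}_x}\geq\|\nabla\mu\cdot\Ain\|_{L^p_vW^{N,\infty}_x}>0 .
\]
The rate $c^{-1}$ in both theorems is therefore sharp for every admissible $\mu$. Moreover, the $L^p_v$ form of (ii) holds exactly when $\nabla\mu\in L^p$. If instead $\Bin=0$, then (iii) shows that the scattering states differ by $O(c^{-2})$.
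\end{remark}

\begin{remark}[Initial data]
The quantity $\mathcal F$ is finite whenever $\ETin$ and $\Bin$ are Leray projections of fields in $W^{N+3,1}$. For $\delta=0$, the norm $\mathcal D$ is dominated by the data norm of~\cite{Smith}. That norm involves negative-order derivatives, and it forces the total current and certain moments of $\Bin$ to vanish. None of these cancellations is needed here, and neither is zero total mass. For the Poisson equilibrium, Theorem~\ref{main} thus contains the scattering and electrostatic-limit conclusions of~\cite[Theorem~1.1]{Smith}. It also raises the scattering exponent from $1/3$ to any $\alpha<1/2$ and removes the restriction to large $c$.
\end{remark}

\subsection{Existing results}
\subsubsection*{The Vlasov--Poisson system}
Nonlinear damping on the torus is due to Mouhot and Villani~\cite{MV}. On $\R^3$, linear decay depends on the tails of the equilibrium~\cite{GS}. It has been described in detail for analytic equilibria~\cite{BMM,HKNR21,IPWW23}, and for smooth radial equilibria that are positive on a ball~\cite{Nguyen}. Li, Nguyen and Xue~\cite{LNX} treat compactly supported balls and shells with prescribed orders of vanishing, together with related relativistic equilibria. They obtain scattering at rate $t^{-1/2}$ for neutral data. Nonlinear stability is known for the Poisson equilibrium~\cite{IPWW24}.

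\subsubsection*{The Vlasov--Maxwell system}
At fixed $c$, Han-Kwan, Nguyen and Rousset~\cite{HKNR25} proved linear damping for the relativistic system near analytic, rapidly decaying radial equilibria. The separation into two scalar dispersion functions and the sign of the transverse kernel appear in their work. So does the shifted unknown $f-A\cdot\nabla\mu$, which underlies Theorem~\ref{main}(iii).

\subsubsection*{The electrostatic limit}
Convergence on finite intervals goes back to~\cite{AU,Degond,Schaeffer}, and estimates on long intervals on the torus were obtained in~\cite{HKNR18}. Hong and Pankavich~\cite{HP} compared relativistic and Newtonian profiles for all time, near vacuum and for short-range forces. The closest work is~\cite{Smith}. The formulation of the problem, the identity~\eqref{canonical} and the use of magnetic data to prove sharpness are taken from it. It raises general radial equilibria and the relativistic comparison of profiles as possible extensions.

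\subsection{Extensions and limitations}
\subsubsection*{Decay in time}
The exponent $\alpha$ is not claimed to be optimal, and no rate is stated for the fields. The field estimates of~\cite{Smith,HKNR25,LNX} give finer information for their equilibria and are not reproduced.

\subsubsection*{Radiality}
This assumption cannot simply be dropped, since anisotropic equilibria may carry growing transverse modes~\cite{Weibel,HKN}.

\subsubsection*{Linearity}
Nothing is proved here about the nonlinear system. The estimates control integrals of the field along straight lines, which is much less than control of perturbed characteristics would require.

\subsection{Outline of proof}
\begin{itemize}
\item Section~\ref{sec:spectral} represents both Green functions by probability measures and derives sum rules. Such Herglotz representations are standard for passive media~\cite{CJK}. Spectral measures and integration in the wave number are also used in~\cite{LNX}. The averaging bound of Lemma~\ref{lem:phase} follows the idea of Simon and Wolff~\cite{SW}.
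\item Section~\ref{sec:free} estimates the free-transport sources.
\item Section~\ref{sec:impulse} integrates a single spherical wave along a straight line. A transverse wave exerts no force along its direction of propagation, and this removes the singularity at particles moving with the phase speed. A sum rule then produces the factor $c^{-1}$.
\item Section~\ref{sec:rotation} rotates the wave number off the real axis, where the dispersion function has a signed imaginary part whatever the regularity of $\mu$. This is a form of complex scaling~\cite{AC}, carried out with almost analytic cutoffs~\cite{HS}. It yields both decay in time and stability in $\delta$.
\item Section~\ref{sec:proofs} sums the resulting bounds.
\end{itemize}
Implicit constants depend on $N$ and the fixed cutoffs. They depend on $\mu$ or $\alpha$ only where this is indicated, and never on $c\geq1$ or $\delta\in[0,1]$.

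\section{Dispersion functions and spectral measures}\label{sec:spectral}
\subsection{Closed equations for the fields}
Write $k=r\omega$ with $|\omega|=1$, and $\mathbb P_\omega=I-\omega\otimes\omega$. Denote the radial profile of $\mu$ by $\mu(s)$ and set $\mu_1(s)=\int_s^\infty s'\mu(s')\,ds'$. For $\delta w^2<1$, let $s_w=|w|(1-\delta w^2)^{-1/2}$ and
\begin{equation}\label{m}
m_L(w)=2\pi w^2\big((1+\delta s_w^2)\mu(s_w)+2\delta\mu_1(s_w)\big),\qquad m_T(w)=2\pi(1-\delta w^2)\mu_1(s_w).
\end{equation}
Both functions are extended by zero. They are even and non-negative.

\begin{lemma}[Velocity marginals]\label{lem:marginal}
For every bounded measurable $\phi$,
\[
-\int\phi(u\cdot\omega)\,u\otimes\nabla\mu\,dv=\int_\R\phi(w)\big(m_L(w)\,\omega\otimes\omega+m_T(w)\mathbb P_\omega\big)\,dw .
\]
The functions $m_L$ and $m_T$ have the same integral $n\in(0,1]$.
\end{lemma}
\begin{proof}
Symmetry about the axis $\omega$ gives the form of the matrix. In polar coordinates, the two densities are
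\[
-2\pi w^2\int_{s_w}^\infty(1+\delta s^2)\mu'(s)\,ds,\qquad-\pi\int_{s_w}^\infty\big(s^2-(1+\delta s^2)w^2\big)\mu'(s)\,ds .
\]
Integration by parts gives~\eqref{m}, since $s^2\mu(s)\to0$ by~\eqref{adm}. For $\phi=1$ the matrix is $n$ times the identity, where $n=\frac13\int\mu\,\nabla_v\cdot u\,dv\leq1$.
\end{proof}

Set $S_h(t,x)=\int h(x-tu,v)\,dv$. The free density and current are $\rho^0=S_{\fin}$ and $j^0=S_{u\fin}$. Insert Duhamel's formula for $f$ into the current, apply Lemma~\ref{lem:marginal} and eliminate $B$ by Faraday's law. With $*$ denoting convolution over $[0,t]$, this gives
\begin{equation}\label{closed}
\begin{split}
\p_t\widehat E_T+c^2r^2\int_0^t\widehat E_T\,ds+\widehat m_T(r\,\cdot)*\widehat E_T&=ick\times\widehat B_{\mathrm{in}}-\mathbb P_\omega\widehat{j^0},\\
\p_t\widehat E_L+\widehat m_L(r\,\cdot)*\widehat E_L&=-\omega(\omega\cdot\widehat{j^0})=\p_t\big(-ikr^{-2}\widehat{\rho^0}\big).
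\end{split}
\end{equation}
By the continuity equation, $E^{\mathrm{VP}}$ also solves the second line. Hence $E_L=E^{\mathrm{VP}}$ when $\fin=\fVPin$ and the transports agree.

The two cases are treated together by writing $(m,c_*)=(m_T,c)$ or $(m,c_*)=(m_L,0)$. Define
\[
\Phi(X)=\int\frac{m(w)\,dw}{1-X w^2}\quad(X\notin(0,\infty)),\qquad D(\tau,r)=\tau^2-c_*^2r^2-\Phi(r^2/\tau^2).
\]
The operators on the left of~\eqref{closed} have Laplace symbol
\[
Z(\lambda)=\lambda+\frac{c_*^2r^2}{\lambda}+\int\frac{m(w)\,dw}{\lambda+irw}=-\frac{D(i\lambda,r)}{\lambda}.
\]

\subsection{Sum rules and phase velocities}
\begin{lemma}[Spectral measure]\label{lem:measure}
For each $r>0$ there is an even probability measure $\nu_r$ on $\R$ such that
\begin{equation}\label{herglotz}
\frac{\tau}{D(\tau,r)}=\int\frac{\nu_r(d\tau')}{\tau-\tau'}\quad(\Imm\tau\neq0),\qquad\text{equivalently}\qquad\frac1{Z(\lambda)}=\int\frac{\nu_r(d\tau)}{\lambda+i\tau}.
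\end{equation}
It satisfies $\int\tau^2\,d\nu_r=c_*^2r^2+n$. In the transverse case,
\begin{equation}\label{sumrules}
\int\frac{d\nu_r}{\tau^2}=\frac1{c^2r^2},\qquad\int\frac{d\nu_r}{|\tau|}\leq\frac1{cr},\qquad\int\frac{(\tau^2-c^2r^2)^2}{\tau^2}\,d\nu_r=n .
\end{equation}
\end{lemma}
\begin{proof}
The function $D/\tau=\tau-c_*^2r^2/\tau-\int m(w)(\tau-rw)^{-1}dw$ is odd, maps the upper half-plane into itself, and is asymptotic to $\tau$ as $\tau\to i\infty$. By Nevanlinna's theorem, its reciprocal is the Cauchy transform of an even probability measure. At $\tau=iy$ the representation reads
\begin{equation}\label{imag}
\int\frac{\nu_r(d\tau)}{y^2+\tau^2}=\frac1{y^2+c_*^2r^2+\Phi(-r^2/y^2)} .
\end{equation}
The quantity $\Phi(-r^2/y^2)$ tends to $0$ as $y\to0$ and to $n$ as $y\to\infty$. Monotone convergence in these two limits gives the moments of orders $-2$ and $2$. The rest of~\eqref{sumrules} follows from the Cauchy--Schwarz inequality and by expanding the square.
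\end{proof}

Let $\bar\nu_r$ be the image of $\nu_r$ under $\tau\mapsto w=\tau/r$. It is the distribution of phase velocities.

\begin{lemma}[Phase velocities]\label{lem:phase}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In the longitudinal case, $\int_0^\infty\bar\nu_r\,\frac{dr}r\leq\frac{dw}{2|w|}$ as measures on $\R\setminus\{0\}$.
\item In the longitudinal case, $\bar\nu_r\lesssim_\mu dw$ on $\{0<|w|\leq w_0\}$, where $w_0>0$ depends only on $\mu$.
\item In the transverse case, $\int_{|w|\leq y}(1+c^2w^{-2})\,d\bar\nu_r\lesssim_\mu y(1+r^{-2})$ for $0<y\leq8$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the longitudinal case,~\eqref{herglotz} gives, for $\Imm z>0$,
\begin{equation}\label{W}
1+\int\frac{w\,\bar\nu_r(dw)}{z-w}=\frac{r^2}{r^2-W(z)},\qquad W(z):=\int\frac{m(w)/w}{z-w}\,dw .
\end{equation}
Integrate against $dr/r$ over $[r_1,r_2]$. The right side becomes half the increment of $\log(r^2-W)$, whose imaginary part is at most $\pi/2$ in modulus. By Stieltjes inversion, the measure $w\int_{r_1}^{r_2}\bar\nu_r\,dr/r$ has density at most $1/2$ in modulus. This proves (i).

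By~\eqref{m}, the function $m(w)/w$ is integrable, and Lipschitz on $[-\frac12,\frac12]$, uniformly in $\delta$. Its Cauchy integral $W$ is therefore uniformly H\"older continuous up to the real axis near $0$. Also $-W(0)=\int m w^{-2}dw\gtrsim_\mu1$. Hence $-\Ree W\gtrsim_\mu1$ for $|z|\leq w_0$. There,~\eqref{W} shows that $w\bar\nu_r$ has density $r^2(m(w)/w)|r^2-W|^{-2}=O_\mu(|w|)$, which proves (ii).

For (iii), subtract~\eqref{imag}, with $ry$ in place of $y$, from the first identity of~\eqref{sumrules}. Since $\Phi(-y^{-2})\leq\pi y\sup m_T$ and $c\geq1$,
\[
\int\frac{c^2y^2}{w^2(y^2+w^2)}\,d\bar\nu_r\leq\frac{r^2y^2+\Phi(-y^{-2})}{c^2r^2}\lesssim_\mu y^2+\frac y{r^2}.\qedhere
\]
\end{proof}

\subsection{Representation of the fields}
For a weight $\chi$, write $G[\chi](t,r)=\int\chi(\tau)e^{-i\tau t}\nu_r(d\tau)$. In the transverse case, set $G_0=G[1]$, $G_1=G[i/\tau]$ and $G_2=G[\tau^{-2}]$. Evenness and~\eqref{sumrules} give $\int_0^tG_0=G_1$ and $\int_0^tG_1=(cr)^{-2}-G_2$. Inverting~\eqref{closed}, and using $A=\Ain-c\int_0^tE_T$ with $\widehat A_{\mathrm{in}}=ir^{-2}k\times\widehat B_{\mathrm{in}}$, yields
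\begin{align}
\widehat E_T&=G_0\widehat E_{\mathrm{in},T}+G_1\,ick\times\widehat B_{\mathrm{in}}-G_0*\mathbb P_\omega\widehat{j^0},\label{ET}\\
\widehat A&=-cG_1\widehat E_{\mathrm{in},T}+c^2G_2\,ik\times\widehat B_{\mathrm{in}}+cG_1*\mathbb P_\omega\widehat{j^0}.\label{A}
\end{align}
The last term of~\eqref{ET} has a second form, since $G_0*\widehat{j^0}=G_1\widehat{j^0}(0)+G_1*\p_t\widehat{j^0}$.

The Laplace transform of $\widehat E_L$ is $\lambda/Z$ times that of $-ikr^{-2}\widehat{\rho^0}$. Expand $\lambda/((\lambda+R)(\lambda+i\tau))$ in partial fractions and use~\eqref{imag}. For any $R>0$, this gives
\begin{equation}\label{EL}
\widehat E_L=-\frac{ik}{r^2}\Big(H\widehat{\rho^0}(0)+H*(\p_t+R)\widehat{\rho^0}\Big),\qquad H=G\Big[\frac{-i\tau}{R-i\tau}\Big]+b(r)e^{-Rt},
\end{equation}
where $b(r)=R^2/(R^2+\Phi(-r^2/R^2))\in(0,1]$.

\section{Estimates for the free-transport sources}\label{sec:free}
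\begin{lemma}[Velocity averages]\label{lem:free}
For $t,T\geq0$,
\[
\|P_RS_h(t)\|_{L^1}\lesssim\frac{[h]_0}{\jb R^{N+3}\jb{Rt/\jb R}^{2}},\qquad
\int_T^\infty\|P_RS_h(t)\|_{L^1}\,dt\lesssim\frac{[h]_0}{R\jb R^{N+2}\jb{RT/\jb R}} .
\]
\end{lemma}
\begin{proof}
The matrix $J=(\nabla_vu)^{-1}=\gamma(I+\delta v\otimes v)$ and all its derivatives are $O(\gamma^3)$. Integration by parts in $v$ gives
\begin{equation}\label{transfer}
t\,\p_{x_i}S_h=S_{\mathsf D_ih},\qquad \mathsf D_ih:=\sum_l\p_{v_l}(J_{il}h).
\end{equation}
Since $\|S_h(t)\|_{L^1}\leq\|h\|_{L^1}$, Bernstein's inequality bounds $\|P_RS_h(t)\|_{L^1}$ by a multiple of $\jb R^{-N-3}[h]_0$. After two uses of~\eqref{transfer}, it also gives the bound $(Rt)^{-2}\jb R^{-N-1}[h]_0$. This proves the first estimate, and the second follows by integration.
\end{proof}

\begin{lemma}[Dependence on the transport]\label{lem:freedelta}
Let $h=\fin$ or $h=u\fin$, and mark the dependence on $\delta$ by a superscript. For every $v$,
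\[
\int_0^\infty\big\|P_RS^\delta_h(t,\cdot+tu)-P_RS^0_h(t,\cdot+tv)\big\|_{L^1}dt\lesssim\frac{\min\{1,\delta\jb v^3\}}{R\jb R^{N+2}}\|\jb v^{13}\fin\|_{W^{N+4,1}} .
\]
\end{lemma}
\begin{proof}
The function $\dot u=\p_\delta u=-\frac12\gamma^{-3}|v|^2v$ and its derivatives are $O(\jb v^3)$. By~\eqref{transfer}, the $\delta$-derivative of $S_h(t,x+tu(v))$ is
\[
\sum_i\big(\dot u_i(v)S_{\mathsf D_ih}-S_{\mathsf D_i(\dot u_ih)}\big)+S_{\p_\delta h},
\]
evaluated at $(t,x+tu(v))$. Lemma~\ref{lem:free}, applied to these terms, gives the factor $\delta\jb v^3$. Applied to the two averages separately, it gives the factor $1$.
\end{proof}

\section{Impulses along free characteristics}\label{sec:impulse}
Since $\nabla\mu(0)=0$, it may be assumed that $v\neq0$. Set $e=v/|v|$. Both $u$ and $\nabla\mu(v)$ are parallel to $e$, so only $e\cdot E$ enters~\eqref{profile}. For a function $K(t,y)$, define
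\[
\I_{u,T}(K)=\sup\Big|\int_IK(s,x+su)\,ds\Big|,\qquad\I_u=\I_{u,0}.
\]
The supremum is over $x\in\R^3$ and bounded intervals $I\subset[T,\infty)$.

\subsection{Spherical waves}
Below, $a$ is a scalar or vector polynomial of degree at most three with bounded coefficients. It is called \emph{null} if $a(\pm e)=0$. Set
\[
U_a(y)=\int_{S^2}a(\omega)e^{i\omega\cdot y}\,d\omega,\qquad d(\beta)=\min\{1,||\beta|-1|\}.
\]
For $\Lambda\in\{1,2,4,\dots\}$, let $I_\Lambda$ be the set of $s\in I$ with $\Lambda\leq\jb{R(x+su)}<2\Lambda$. It consists of at most two intervals.

\begin{lemma}[Spherical waves along lines]\label{lem:sphere}
Let $r=\varrho e^{i\vartheta}$ with $R/4\leq\varrho\leq4R$ and $|\vartheta|\leq1/(2\Lambda)$. Let $\tau\in\R$ and $\beta=\tau/(|u|\Ree r)$. Then $|U_a(ry)|\lesssim\Lambda^{-1}$ for $\Lambda\leq\jb{Ry}<2\Lambda$, and
\[
\Big|\int_{I_\Lambda}e^{-i\tau s}U_a(r(x+su))\,ds\Big|\lesssim\frac{(d(\beta)\Lambda)^{-1/2}}{|\tau|+R|u|}.
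\]
If $a$ is null, $d(\beta)$ may be replaced by $1$. If $|\beta|\geq2$, the numerator may be replaced by $\Lambda^{-1}$.
\end{lemma}

The proof is given in Appendix~\ref{app:osc}. From now on, $d$ stands for $d(\beta)$ in the longitudinal case and for $1$ in the transverse case, where all polynomials used in impulses are null.

\subsection{The kernels}
Fix a smooth $\widetilde\varphi$ supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. The multiplier $\widetilde\varphi(r/R)r^ja(\omega)G[\chi]$ has kernel
\[
K(t,y)=(2\pi)^{-3}\int\widetilde\varphi(r/R)\,r^{2+j}\,U_a(ry)\,G[\chi](t,r)\,dr .
\]
Summing Lemma~\ref{lem:sphere} over $\Lambda$, with $\vartheta=0$, gives
\begin{equation}\label{master}
\I_u(K)\lesssim R^{3+j}\int_{R/4}^{4R}\int\frac{|\chi(\tau)|\,d^{-1/2}}{|\tau|+R|u|}\,\nu_r(d\tau)\frac{dr}r .
\end{equation}
For a source $F=(F_0,F_1)$, set
\[
K\star F=K(t)*_xF_0+\int_0^tK(t-s)*_xF_1(s)\,ds,\qquad|F|=\|F_0\|_{L^1}+\int_0^\infty\|F_1(s)\|_{L^1}\,ds .
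\]
With $\Psi(t,x)=\int_0^tK(s,x+su)\,ds$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_0^t(K\star F)(s,\cdot+su)\,ds=\Psi(t)*_xF_0+\int_0^t\Psi(t-s)*_xF_1(s,\cdot+su)\,ds .
\end{equation}
The same computation on a general interval gives
\begin{equation}\label{conv}
\I_u(K\star F)\leq\I_u(K)|F|,\qquad\I_{u,T}(K\star F)\leq\I_{u,T/2}(K)|F|+\I_u(K)\int_{T/2}^\infty\|F_1\|_{L^1}\,ds .
\end{equation}

By~\eqref{ET} and~\eqref{EL}, the function $e\cdot P_RE$ is a sum of terms $K\star F$. They are listed below, up to factors of modulus one. The last column bounds $\jb R^N|F|$ up to a constant, by Lemma~\ref{lem:free} and the identity $\p_tS_h=-\nabla\cdot S_{uh}$.
\[
\begin{array}{c|ccc|l|l}
&\chi&j&a&F&\\ \hline
(E)&1&0&\mathbb P_\omega e&(P_R\ETin,0)&\jb R^N\|P_R\ETin\|_{L^1}\\
(B)&c/\tau&1&e\times\omega&(P_R\Bin,0)&\jb R^N\|P_R\Bin\|_{L^1}\\
(J)&1&0&\mathbb P_\omega e&(0,P_Rj^0)&R^{-1}\jb R^{-2}[\fin]_1\\
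(J')&1/\tau&0&\mathbb P_\omega e&(P_Rj^0(0),P_R\p_tj^0)&\jb R^{-2}[\fin]_2\\
(\rho)&\tau/(R-i\tau)&-1&e\cdot\omega&(P_R\rho^0(0),(\p_t+R)P_R\rho^0)&\jb R^{-2}[\fin]_1
\end{array}
\]
Rows $(J)$ and $(J')$ are alternative forms of the same term. Row $(\rho)$ is accompanied by a second kernel $K^\flat$, in which $G[\chi]$ is replaced by $b(r)e^{-Rt}$. Spatial derivatives of order at most $N$ are always placed on $F$, at the cost of a factor $\jb R^N$.

\begin{proposition}[Uniform impulse bounds]\label{prop:impulse}
With constants independent of $\mu$,
\[
\I_u(K)\lesssim\frac{R^2}c\ \text{ for }(E),(B),(J),\qquad\I_u(K)\lesssim\frac R{c^2}\ \text{ for }(J'),\qquad\I_u(K)+\I_u(K^\flat)\lesssim\frac R{\jb u}\ \text{ for }(\rho).
\]
\end{proposition}
\begin{proof}
The transverse polynomials are null, so the first two bounds follow from~\eqref{master} and~\eqref{sumrules}. For $(\rho)$, one has $|\chi|/(|\tau|+R|u|)\lesssim1/(R\jb u)$. Moreover, $d\geq1/2$ unless $1/2\leq|\beta|\leq2$, so Lemma~\ref{lem:phase}(i) gives
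\begin{equation}\label{dweight}
\int_{R/4}^{4R}\int d^{-1/2}\,d\nu_r\frac{dr}r\lesssim1+\int_{1/2}^2|\beta-1|^{-1/2}\,\frac{d\beta}\beta\lesssim1 .
\end{equation}
For $K^\flat$, the integral $\int_Ie^{-Rs}U_a(r(x+su))\,ds$ is trivially $O(1/R)$. It is also $O(1/(R|u|))$, by Lemma~\ref{lem:sphere} with $\tau=0$ and integration by parts against the monotone factor $e^{-Rs}$.
\end{proof}

\section{Rotation of the wave number}\label{sec:rotation}
In this section, constants may depend on $\mu$. The kernels are further localised to phase velocities of size $V$. A \emph{block} is a kernel
\[
K(t,y)=\iint\psi(r)\chi(\tau)e^{-i\tau t}U_a(ry)\,\nu_r(d\tau)\,dr,
\]
where $\psi$ and $\chi$ are smooth, are supported in $R/4\leq r\leq4R$ and $RV/2\leq|\tau|\leq2RV$ respectively, and satisfy
\[
|(r\p_r)^l\psi|\lesssim R^{-1}\quad(l\leq2),\qquad|\chi|+|\tau\chi'|\lesssim RV(1+c_*^2V^{-2}).
\]
Define $M=M(R,V,u)$ by
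\begin{equation}\label{M}
M=\begin{cases}\min\{1,V\jb R^2R^{-2}\}&\text{in the transverse case},\\
\min\{1,V\}&\text{in the longitudinal case, if }|u|/16<V<16|u|,\\
\min\{1,V,(RV)^{-2}\}&\text{in the longitudinal case otherwise.}\end{cases}
\end{equation}
Lemmas~\ref{lem:measure} and~\ref{lem:phase} and~\eqref{dweight} show that $(1+c_*^2V^{-2})\iint d^{-1/2}d\nu_r\,dr/r\lesssim M$, where the integral is over the support of $\psi\chi$. Lemma~\ref{lem:sphere} then gives
\begin{equation}\label{far}
\Big|\int_{I_\Lambda}K(s,x+su)\,ds\Big|\lesssim M\Lambda^{-1/2}.
\end{equation}
This bound is useful when the particle is far from the origin. The rest of the section supplies a complementary bound when it is near.

\subsection{The rotated representation}
For $X\notin[0,\infty)$, set
\[
\Pi(X)=\int\frac{|X|w^2m(w)}{|1-Xw^2|^2}\,dw,\qquad\text{so that}\qquad\Imm\Phi(X)=\frac{\Imm X}{|X|}\Pi(X),\quad|X\Phi'(X)|\leq\Pi(X).
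\]

\begin{lemma}[Bounds for $\Phi$]\label{lem:Phi}
Let $y=|X|^{-1/2}$. Then
\[
\Pi\gtrsim y^2\jb y^{-4},\qquad|\Phi|\leq5\Pi+\tfrac43,\qquad|\Phi|\lesssim\jb y^2\Pi .
\]
In the longitudinal case, $\Phi$ is $C^1$ in $\delta$, and $|\p_\delta\Phi|\lesssim y^2(\Pi+1)$ whenever $\delta y^2\leq1/16$.
\end{lemma}

The proof is deferred to Appendix~\ref{app:Phi}. For real $\tau\neq0$ and $r=\varrho e^{i\vartheta}$ with $0<|\vartheta|\leq1/2$, put $X=r^2/\tau^2$. The key identity is
\begin{equation}\label{sign}
\Imm D(\tau,r)=-\sin(2\vartheta)\,\Pi_*,\qquad\Pi_*:=c_*^2\varrho^2+\Pi(X).
\end{equation}

\begin{lemma}[Rotated representation]\label{lem:rotate}
For each $0<\theta\leq1/2$ there is a function $\mathcal E(\varrho,\vartheta)$, depending only on $\psi$ and $\theta$, with the following properties. It is supported in $R/4\leq\varrho\leq4R$, $|\vartheta|\leq\theta$, it satisfies $|\mathcal E|\lesssim|\vartheta|\theta^{-2}$, and $K=K_Y$ for $Y=\chi(\tau)|\tau|/D(\tau,r)$, where
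\[
K_Y(t,y):=\frac1{2\pi}\iiint\mathcal E(\varrho,\vartheta)\,e^{-i\tau t}\,U_a(ry)\,Y(\tau,r)\,d\tau\,\frac{d\varrho}\varrho\,d\vartheta .
\]
\end{lemma}
\begin{proof}
Write $r=e^{\xi+i\vartheta}$ and $\psi_1(\xi)=e^\xi\psi(e^\xi)$. Take $\eta\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and set
\[
\mathcal E=(\p_\xi+i\p_\vartheta)\big[\eta(\vartheta/\theta)\big(\psi_1(\xi)+i\vartheta\psi_1'(\xi)\big)\big].
\]
This function has the stated support and size. If $h$ is holomorphic near the part of the support where $\pm\vartheta\geq0$, integration by parts gives
\begin{equation}\label{stokes}
\int\psi(r)h(r)\,dr=\pm i\iint_{\pm\vartheta>0}\mathcal Eh\,d\xi\,d\vartheta .
\end{equation}
Since $\nu_r$ and $D$ are even in $\tau$, it suffices to treat $\tau>0$. Write $C=\tau/D$. By~\eqref{herglotz}, $\nu_r$ is the weak limit, as $\epsilon\downarrow0$, of the probability densities $(2\pi i)^{-1}\big(C(\tau-i\epsilon,r)-C(\tau+i\epsilon,r)\big)$.

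For $\pm\vartheta\geq0$ and small $\epsilon$, the three terms of $D(\tau\mp i\epsilon,r)$ have imaginary parts of the same sign. Hence $|D(\tau\mp i\epsilon,r)|\geq C^{-1}_{R,V}(\epsilon+|\vartheta|)$ on the support, by the lower bound for $\Pi$. Apply~\eqref{stokes} to $h=U_a(ry)C(\tau\mp i\epsilon,r)$ and let $\epsilon\downarrow0$ by dominated convergence.
\end{proof}

For a function $Y'$ with the same support as $Y$, define
\[
|Y'|_\vartheta=\iint_{R/4\leq\varrho\leq4R}d^{-1/2}\,|Y'(\tau,\varrho e^{i\vartheta})|\,\frac{d\tau}{|\tau|}\frac{d\varrho}\varrho .
\]
Let $\ell(\Lambda)=1$ in the longitudinal case and $\ell(\Lambda)=\log(2\Lambda)$ in the transverse case. Suppose that $|Y'|_\vartheta\leq\mathcal C|\vartheta|^{-1}\ell(1/|\vartheta|)$. With the choice $\theta=1/(2\Lambda)$, Lemma~\ref{lem:sphere} gives
\begin{equation}\label{near}
\Big|\int_{I_\Lambda}K_{Y'}(s,x+su)\,ds\Big|\lesssim\mathcal C\Lambda^{1/2}\ell(\Lambda),\qquad|K_{Y'}(t,y)|\lesssim\mathcal C\,RV\ell(\Lambda)\ \text{ if }\Lambda\leq\jb{Ry}<2\Lambda .
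\end{equation}

\begin{lemma}[Derivatives of the rotated symbol]\label{lem:symbol}
Uniformly in $u$,
\[
|\tau\p_\tau Y|_\vartheta\lesssim\jb V^2|\vartheta|^{-1}\ell(1/|\vartheta|).
\]
In the longitudinal case, if $\delta V^2\leq10^{-4}$, then $|\p_\delta Y|_\vartheta\lesssim\Gamma|\vartheta|^{-1}$. Here $\Gamma=\jb V^2$ if $RV\geq4$, and $\Gamma=\jb V^4$ otherwise.
\end{lemma}
\begin{proof}
Let $\Sigma=R^2(V^2+c_*^2)$, which is comparable to $\tau^2+c_*^2\varrho^2$ on the support. The first step is the bound
\begin{equation}\label{avg}
\big|\,\Sigma\,\Pi_*/D^2\big|_\vartheta\lesssim|\vartheta|^{-1}\ell(1/|\vartheta|).
\end{equation}
Use $w=|\tau|/\varrho$ and $\tau$ as coordinates. At fixed $w$, the quantities $X=w^{-2}e^{2i\vartheta}$, $\Pi$ and $d$ are constant, and $D=(1-c_*^2X)\tau^2-\Phi(X)$ is affine in $\tau^2$. By~\eqref{sign}, $|D|\gtrsim\epsilon:=|\vartheta|(c_*^2R^2+\Pi)\sim|\vartheta|\Pi_*$. Hence
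\[
\int\frac{d(\tau^2)}{|D|^2}\lesssim\int_\R\frac{d\xi}{|(1-c_*^2X)\xi-\Phi|^2+\epsilon^2}\leq\frac{\pi}{|1-c_*^2X|\,\epsilon}.
\]
The left side of~\eqref{avg} is therefore at most a multiple of
\[
\frac1{|\vartheta|}\int_{V/8}^{8V}\frac{1+c_*^2V^{-2}}{|1-c_*^2X|}\,d^{-1/2}\,\frac{dw}w .
\]
In the longitudinal case this integral is bounded, since $d^{-1/2}$ is locally integrable. In the transverse case it is $O(\log(2/|\vartheta|))$, because $|1-c^2X|\gtrsim|1-c^2w^{-2}|+|\vartheta|c^2w^{-2}$. This proves~\eqref{avg}.

Lemma~\ref{lem:Phi} gives $\Sigma+|\tau\p_\tau D|\lesssim|D|+\jb V^2\Pi_*$. With~\eqref{sign}, this yields $\Sigma/|D|\lesssim\jb V^2/|\vartheta|$. The first claim now follows from~\eqref{avg} and
\[
|\tau\p_\tau Y|\lesssim\Sigma/|D|+\jb V^2\,\Sigma\,\Pi_*/|D|^2 .
\]
For the second claim, $|\p_\delta Y|\lesssim V^2(\Pi+1)\Sigma/|D|^2$. Since $V^2\lesssim\jb V^4\Pi$, the bound with $\Gamma=\jb V^4$ follows from~\eqref{avg}. If $RV\geq4$, then $\tau^2\geq4$, and $|\Phi|\leq5\Pi+\frac43$ gives $1\lesssim\Sigma\lesssim|D|+\Pi$. In that case $\Sigma/|D|\lesssim1/|\vartheta|$ and $|\p_\delta Y|\lesssim V^2(\Sigma\Pi/|D|^2+\Sigma/|D|)$, so $\Gamma=\jb V^2$ suffices.
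\end{proof}

\subsection{Decay and stability of the blocks}
\begin{proposition}[Decay]\label{prop:decay}
For $0<\alpha<1/2$ and $T>0$, every block satisfies
\[
\I_{u,T}(K)\lesssim_\alpha M^{1-\alpha}\Big(\frac{\jb V^2}{RVT}\Big)^\alpha .
\]
For any polynomial $a$, null or not, $\|K(t)\|_{L^\infty}\to0$ as $t\to\infty$. In the longitudinal case, $\|K(t)\|_{L^\infty}\lesssim\jb V^2/t$.
\end{proposition}
\begin{proof}
Integration by parts in $\tau$ gives $K(s,y)=(is)^{-1}K_{\p_\tau Y}(s,y)$. The factor $1/s$ is monotone and at most $1/T$. Thus~\eqref{near} and Lemma~\ref{lem:symbol} bound the integral over $I_\Lambda$ by a multiple of $\jb V^2(RVT)^{-1}\Lambda^{1/2}\ell(\Lambda)$. Take the geometric mean of this bound and~\eqref{far}, with weights $\alpha$ and $1-\alpha$. The result is summable in $\Lambda$ because $\alpha<1/2$.

The second part of~\eqref{near} gives $|K(t,y)|\lesssim\jb V^2\ell(\jb{Ry})/t$. The definition of $K$ gives $|K(t,y)|\lesssim RV/\jb{Ry}$. Together these prove the remaining assertions.
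\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Let $K^\delta$ and $K^0$ be longitudinal blocks with the same $\psi$, $\chi$ and $a$, formed with the measures for $\delta$ and for $0$. Let $u=v/\gamma$. Then
\begin{gather}
\I_u(K^\delta-K^0)\lesssim(M\delta\Gamma)^{1/2},\qquad\I_u(K^\delta-K^0)\lesssim\min\{1,\delta\Gamma\}^{3/4}\ \text{ if }V\geq16|u|,\label{stab1}\\
\Big|\int_0^t\big(K^0(s,x+su)-K^0(s,x+sv)\big)\,ds\Big|\lesssim\big(M'(\gamma-1)\big)^{1/2}\jb V,\label{stab2}
\end{gather}
where $M'=M(R,V,u)+M(R,V,v)$.
\end{proposition}
\begin{proof}
If $\delta V^2>10^{-4}$, then $\delta\Gamma\gtrsim1$ and~\eqref{stab1} follows from~\eqref{far}. Otherwise, write $K^\delta-K^0=\int_0^\delta K_{\p_\delta Y}\,d\delta'$. By~\eqref{far},~\eqref{near} and Lemma~\ref{lem:symbol},
\[
\I_u(K^\delta-K^0)\lesssim\sum_\Lambda\min\{M\Lambda^{-1/2},\delta\Gamma\Lambda^{1/2}\}\lesssim(M\delta\Gamma)^{1/2}.
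\]
If $V\geq16|u|$, then $|\beta|\geq2$ on the support, and Lemma~\ref{lem:sphere} improves both bounds by a factor $\Lambda^{-1/2}$. The sum is then at most $\sum_\Lambda\min\{\Lambda^{-1},\delta\Gamma\}\lesssim\min\{1,\delta\Gamma\}^{3/4}$.

After a change of variables, the integral in~\eqref{stab2} equals
\begin{equation}\label{rescale}
\int_0^{t/\gamma}\big(\gamma K^0(\gamma s,x+sv)-K^0(s,x+sv)\big)\,ds-\int_{t/\gamma}^tK^0(s,x+sv)\,ds .
\end{equation}
The second integral is $O(\min\{M',\jb V^2\log\gamma\})$, by~\eqref{far} and Proposition~\ref{prop:decay}. Split the first into pieces $I_\Lambda$ along the line $x+sv$. By~\eqref{far}, each piece is $O(M'\Lambda^{-1/2})$. On the other hand, integration by parts in $\tau$ gives
\[
\p_\sigma\big[\sigma K^0(\sigma s,y)\big]=-K_{\tau\p_\tau Y}(\sigma s,y).
\]
Apply~\eqref{near} with velocity $v/\sigma$ and integrate over $1\leq\sigma\leq\gamma$. This bounds the same piece by a multiple of $(\gamma-1)\jb V^2\Lambda^{1/2}$. Summing the smaller of the two bounds over $\Lambda$ proves~\eqref{stab2}.
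\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
Insert the partition $\sum_V\varphi(|\tau|/(RV))$ into the kernels of Section~\ref{sec:impulse}. The point $\tau=0$ contributes nothing, since the transverse measure has no atom there and the longitudinal weight vanishes there. Each kernel becomes $\sum_V\mathsf w\,K_{R,V}$, where the $K_{R,V}$ are blocks and
\begin{equation}\label{weights}
\mathsf w=\frac{R^2}{\jb V}\ \text{ for }(E),(B),\qquad\mathsf w=\frac{R^2V}{\jb V^2}\ \text{ for }(J),\qquad\mathsf w=\frac R{\jb V}\ \text{ for }(\rho).
\end{equation}

\subsection{Proof of the stability, scattering and electrostatic-limit conclusions}
\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Uniform bounds.} Combine Proposition~\ref{prop:impulse} with~\eqref{conv}, using rows $(E)$, $(B)$, $(J')$ and $(\rho)$. Since $\sum_RR\jb R^{-2}<\infty$, this gives
\begin{equation}\label{uniform}
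\Big\|\int_0^te\cdot E_T(s,x+su)\,ds\Big\|\lesssim\frac{\mathcal F}c+\frac{[\fin]_2}{c^2},\qquad\Big\|\int_0^te\cdot E_L(s,x+su)\,ds\Big\|\lesssim[\fin]_1 .
\end{equation}
By~\eqref{profile}, the first estimate of (i) follows. The field $E_L-E^{\mathrm{VP}}$ is the longitudinal field generated by $\fin-\fVPin$, so~\eqref{uniform} also proves (ii) for finite $t$.

\emph{Scattering.} Let $T\geq1$, and use rows $(E)$, $(B)$, $(J)$ and $(\rho)$. Proposition~\ref{prop:decay} gives
\[
\I_{u,T}(K)\lesssim_{\mu,\alpha}(RT)^{-\alpha}\sum_V\mathsf w\,M^{1-\alpha}\jb V^{2\alpha}V^{-\alpha}.
\]
The terms with $V\geq1$ form a convergent geometric series. For $V\leq1$, use~\eqref{M},~\eqref{weights} and $\alpha<1/2$. The resulting bounds for $T^\alpha\I_{u,T}(K)$ are
\[
R^{2-3\alpha}\jb R^{2\alpha}\leq R^{1/2}\jb R^{3/2}\ \text{ for }(E),(B),\qquad R^{2-\alpha}\ \text{ for }(J),\qquad R^{1-\alpha}\ \text{ for }(\rho).
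\]
Also $\I_{u,T}(K^\flat)\lesssim Re^{-RT}\lesssim R^{1-\alpha}T^{-\alpha}$. Multiplied by the last column of the table, these bounds sum over $R$ to $O(\mathcal DT^{-\alpha})$. By Proposition~\ref{prop:impulse} and Lemma~\ref{lem:free}, the last term of~\eqref{conv} contributes at most a multiple of
\[
[\fin]_1\sum_RR\jb R^{-2}\jb{RT/\jb R}^{-1}\lesssim[\fin]_1T^{-1/2}.
\]
Hence $g(t)-\fin$ is Cauchy as $t\to\infty$, with the stated rate. The argument for $\gVP$ uses row $(\rho)$ alone. Letting $t\to\infty$ completes (ii).

\emph{Decay of the fields.} By~\eqref{A} and~\eqref{sumrules}, each component of $P_RA$ is a sum of terms $K\star F$, with the sources of $(E)$, $(B)$ and $(J)$ and with $\|K(t)\|_{L^\infty}\lesssim R^2$. The weights $\chi$ are integrable against $\nu_r$. Proposition~\ref{prop:decay} and dominated convergence in $V$ therefore give $\|K(t)\|_{L^\infty}\to0$. Dominated convergence in the time convolution and in $R$ then gives $\|A(t)\|\to0$, and hence the assertion for $B$. The same argument applies to $E$ in $W^{N-1,\infty}$, since its kernels are $O(R^3)$ for $(E)$, $(B)$, $(J)$ and $O(R^2)$ for $(\rho)$.

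\emph{The term of order $c^{-1}$.} Let $\fin=\fVPin$. Then $g-\gVP$ involves only $E_T=-c^{-1}\p_tA$, and
\begin{equation}\label{canonical}
g(t)-\gVP(t)=\frac1c\nabla\mu\cdot\big(A(t,x+tu)-\Ain(x)\big)-\frac1c\nabla\mu\cdot\int_0^t(u\cdot\nabla)A(s,x+su)\,ds .
\end{equation}
By~\eqref{A}, the kernels of $(u\cdot\nabla)(e\cdot A)$ have the null polynomials $(e\cdot\omega)\mathbb P_\omega e$ and $(e\cdot\omega)\,e\times\omega$. For the sources $(E)$ and $(J)$, one has $\chi=c|u|/\tau$ and $j=1$. Then~\eqref{master} and~\eqref{sumrules} give $\I_u(K)\lesssim R^2|u|/c$.

For the source $(B)$, one has $\chi=c^2|u|/\tau^2$ and $j=2$. The region $|\tau|\geq cr/2$ again contributes $O(R^2|u|/c)$. The first and third identities of~\eqref{sumrules} give
\[
\int_{|\tau|\leq cr/2}\frac{c^2r^2}{\tau^2}\,d\nu_r\lesssim\min\{1,(cr)^{-2}\}\leq\frac1{cr}.
\]
Bounding the denominator in~\eqref{master} below by $R|u|$, the region $|\tau|\leq cr/2$ therefore contributes $O(R/c)$. After summation in $R$, the last term of~\eqref{canonical} is $O(c^{-2}\jb v|\nabla\mu|\mathcal D)$. This proves (iii) for finite $t$, and the case $t=\infty$ follows from (i).
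\end{proof}

\subsection{Proof of the non-relativistic limit}
\begin{proof}[Proof of Theorem~\ref{nonrel}]
Theorem~\ref{main}(ii) compares $g$ with the relativistic solution of~\eqref{VP} that has datum $\fVPin$. It remains to compare the solutions of~\eqref{VP} for $\delta=c^{-2}$ and for $\delta=0$, with this common datum. It suffices to prove that
\begin{equation}\label{goal}
\Big\|\int_0^te\cdot\big(E^\delta(s,x+su)-E^0(s,x+sv)\big)\,ds\Big\|\lesssim_\mu\delta^{1/2}\jb v\,\|\jb v^{13}\fVPin\|_{W^{N+4,1}} .
\end{equation}
By~\eqref{uniform}, it may be assumed that $\delta\leq10^{-4}$. Normalise the norm on the right to be $1$. Both impulses are given by~\eqref{fubini} and row $(\rho)$. The source, the measure and the velocity are changed in turn.

\emph{Change of source.} The component $F_0$ does not depend on $\delta$. Pair the difference of the shifted sources $F_1$ with the Newtonian kernels at velocity $v$. Lemma~\ref{lem:freedelta} and Proposition~\ref{prop:impulse} bound this contribution by a multiple of
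\[
\sum_R\frac R{\jb v}\,\frac{\min\{1,\delta\jb v^3\}}{\jb R^2}\lesssim\min\{1,\delta\jb v^2\}\leq\delta^{1/2}\jb v .
\]

\emph{Change of measure.} By~\eqref{weights}, the contribution of the blocks is at most a multiple of
\[
\sum_{R,V}\frac R{\jb R^2\jb V}\,\I_u(K^\delta_{R,V}-K^0_{R,V}).
\]
Apply~\eqref{stab1} in three regions.
\begin{itemize}
\item For $V\leq1$, one has $M\leq V$ and $\Gamma\lesssim1$, so the sum is $O(\delta^{1/2})$.
\item For $V>1$ and $RV\geq4$, the summand is $O(\delta^{1/2}R\jb R^{-2}M^{1/2})$. Here $M^{1/2}\leq(RV)^{-1}$ apart from boundedly many $V$, so the sum is again $O(\delta^{1/2})$.
\item For $V>1$ and $RV<4$, summing over $R$ leaves $V^{-2}\min\{1,\delta V^4\}^{3/4}$ if $V\geq16|u|$, and $\delta^{1/2}$ otherwise. The sum over $V$ is $O(\delta^{1/2}\log(2+|v|))$.
\end{itemize}
For $K^\flat$, take $X=-r^2/R^2$, where $1\lesssim_\mu\Pi\leq\Phi\leq1$. Lemma~\ref{lem:Phi} gives $|\p_\delta b|\leq|\p_\delta\Phi|/\Phi\lesssim_\mu1$. The contribution of $K^\flat$ is thus $O(\delta\sum_RR\jb R^{-2})=O(\delta)$.

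\emph{Change of velocity.} Since $\gamma-1\leq\delta|v|^2$, the estimate~\eqref{stab2} bounds the contribution of the blocks by a multiple of
\[
\delta^{1/2}|v|\sum_R\frac R{\jb R^2}\sum_V(M')^{1/2}\lesssim\delta^{1/2}|v|\sum_R\frac{R\log(2+R^{-1})}{\jb R^2}\lesssim\delta^{1/2}|v| .
\]
The kernel $K^\flat$ is $e^{-Rt}$ times a function of $y$ of size $O(R^2)$. For this kernel, the expression~\eqref{rescale} is $O(R\min\{1,\gamma-1\})$, which contributes $O(\delta^{1/2}|v|)$ in total.

This proves~\eqref{goal} uniformly for finite $t$. The case $t=\infty$ follows from Theorem~\ref{main}(i).
\end{proof}

\appendix
\section{Estimates for the dispersion function}\label{app:Phi}
\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
The triangle inequality gives
\[
\Pi\geq\int\frac{y^2w^2m(w)}{(y^2+w^2)^2}\,dw .
\]
By~\eqref{m}, $m$ has mass $\gtrsim_\mu1$ in a fixed compact subset of $(0,\infty)$, uniformly in $\delta\in[0,1]$. This proves the lower bound for $\Pi$. Since $m_T\gtrsim_\mu1$ near $0$, one also has $\Pi\gtrsim_\mu y$ for $y\leq1$ in the transverse case.

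For $|w|>y/2$, one has $|1-Xw^2|\leq5|X|w^2$. Hence
\[
|\Phi|\leq5\Pi+\frac43\int_{|w|\leq y/2}m\,dw .
\]
The last integral is at most $1$, which is $O_\mu(y^2\Pi)$ for $y\geq1$. For $y\leq1$ it is $O_\mu(y^3)$ in the longitudinal case and $O_\mu(y)$ in the transverse case, and so it is $O_\mu(\Pi)$ in both. This proves the bounds for $\Phi$.

Now let $m=m_L$. Substitute $w=q(s):=s/\gamma$, where $\gamma=(1+\delta s^2)^{1/2}$ and $q'=\gamma^{-3}$. Then
\[
\Phi=\int_0^\infty\frac{\mathsf a(s)\,ds}{1-Xq^2},\qquad\mathsf a=4\pi s^2\big(\gamma^{-3}\mu+2\delta\gamma^{-5}\mu_1\big),\qquad\int_0^\infty\mathsf a\,ds=n .
\]
One has $\p_\delta q^2=-q^4$ and $\p_\delta\mathsf a=O(q^2\mathsf a)+8\pi q^2q'\mu_1$. For fixed $X$, the differentiated integrand is dominated by a multiple of $s^2\mu+\mu_1\in L^1$, so $\Phi$ is $C^1$ in $\delta$. By Fubini's theorem,
\[
\int_0^\infty\frac{q^2q'\mu_1}{1-Xq^2}\,ds=\int_0^\infty s\mu(s)\,q^3\int_0^1\frac{t^2\,dt}{1-Xq^2t^2}\,ds .
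\]
The inner integral is $O(|1-\zeta|^{-1})$, where $\zeta=Xq^2$. This is clear for $|\zeta|\leq1/2$. Otherwise it follows from the explicit value
\[
\frac1\zeta\Big(\frac1{2\sqrt\zeta}\log\frac{1+\sqrt\zeta}{1-\sqrt\zeta}-1\Big),
\]
in which the logarithm has bounded imaginary part. Therefore
\[
|\p_\delta\Phi|\lesssim\int_0^\infty(\mathsf a+s^2\mu)\Big(\frac{q^2}{|1-Xq^2|}+\frac{|X|q^4}{|1-Xq^2|^2}\Big)\,ds .
\]
Where $q\geq2y$, the bracket is $O(y^2)$, and the contribution is $O(y^2)$. Where $q\leq2y$, the bracket is $O(y^2|X|q^2|1-Xq^2|^{-2})$. In that region, $\delta y^2\leq1/16$ also gives $\gamma^2\leq4/3$ and hence $s^2\mu\lesssim\mathsf a$. The contribution is thus $O(y^2\Pi)$.
\end{proof}

\section{Spherical waves along straight lines}\label{app:osc}
Two forms of van der Corput's lemma are used~\cite[Chapter~VIII, \S1.2]{Stein}. Let $\phi$ be real and smooth on an interval, and set $\|h\|_{BV}=\sup|h|+\int|h'|$. If $\phi'$ is monotone and $|\phi'|\geq\epsilon$, then $|\int e^{i\phi}h|\lesssim\epsilon^{-1}\|h\|_{BV}$. If $|\phi''|\geq\epsilon$, then $|\int e^{i\phi}h|\lesssim\epsilon^{-1/2}\|h\|_{BV}$.

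\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Rescale $s$ by $|u|\Ree r$ and translate it. It then suffices to prove that
\[
Q:=\int_{I'}e^{-i\beta s}U_a(\zeta y(s))\,ds=O\big(\jb\beta^{-1}(d\Lambda)^{-1/2}\big),
\]
together with the two stated improvements. Here $\zeta=1+i\tan\vartheta$, $y(s)=y_0+se$ with $y_0\perp e$, and $\jb{y(s)}\sim\Lambda$ on the interval $I'$. Write $p=|y_0|$ and $l=|y(s)|=(p^2+s^2)^{1/2}$. The length of $I'$ is $O(\Lambda)$, and $|\Imm\zeta|\,l\lesssim1$.

The case of bounded $\Lambda$ is trivial apart from the factor $\jb\beta^{-1}$, which is obtained at the end. So assume $l\sim\Lambda$ and $l\geq1$. Differentiating the formula $U_1(\zeta y)=4\pi\sin(\zeta|y|)/(\zeta|y|)$ gives
\[
U_a(\zeta y)=\sum_\pm\frac{\pm2\pi}{i\zeta l}\,a(\pm y/l)\,e^{\pm i\zeta l}+O(l^{-2}).
\]
This proves the pointwise bound, and the error contributes $O(\Lambda^{-1})$ to $Q$. Each main term has the form $\int e^{i\phi}h$, with
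\[
\phi=-\beta s\pm l,\qquad|\phi''|=p^2/l^3,\qquad\|h\|_{BV}\lesssim\Lambda^{-1}.
\]
Where $l^2\leq2p^2/d$, one has $|\phi''|\gtrsim d/\Lambda$, and the second-derivative test gives $O((d\Lambda)^{-1/2})$. Elsewhere $1-|s|/l\leq p^2/l^2\leq d/2$, so $|\phi'|\geq d/2$. The first-derivative test and the trivial bound then give $O(\min\{1,(d\Lambda)^{-1}\})$. Thus $|Q|\lesssim(d\Lambda)^{-1/2}$.

If $a$ is null, then $a(\pm y/l)=O(p/l)$, while $|(y/l)'|=p/l^2$. Hence $\|h\|_{BV}\lesssim p/\Lambda^2$. The main terms vanish if $p=0$. Otherwise the second-derivative test bounds them by a multiple of $(\Lambda^{3/2}/p)(p/\Lambda^2)=\Lambda^{-1/2}$.

Finally, let $|\beta|\geq2$. Then $|\phi'|\geq1$ throughout, so $|Q|\lesssim\Lambda^{-1}$ for every polynomial $a$. One integration by parts in the original integral produces $|\beta|^{-1}$ times boundary terms of size $O(\Lambda^{-1})$, and $|\beta|^{-1}$ times an integral of the same form with polynomial $(e\cdot\omega)a$. Hence $|Q|\lesssim(|\beta|\Lambda)^{-1}$.
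\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.
\bibitem{AU} K. Asano and S. Ukai, \emph{On the Vlasov--Poisson limit of the Vlasov--Maxwell equation}, in Patterns and Waves, North-Holland, 1986, 369--383.
\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, \emph{Linearized wave-damping structure of Vlasov--Poisson in $\R^3$}, SIAM J. Math. Anal. 54 (2022), 4379--4406.
\bibitem{CJK} M. Cassier, P. Joly and M. Kachanovska, \emph{Mathematical models for dispersive electromagnetic waves: an overview}, arXiv:1703.05178.
\bibitem{Degond} P. Degond, \emph{Local existence of solutions of the Vlasov--Maxwell equations and convergence to the Vlasov--Poisson equations for infinite light velocity}, Math. Methods Appl. Sci. 8 (1986), 533--558.
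\bibitem{GS} R. Glassey and J. Schaeffer, \emph{Time decay for solutions to the linearized Vlasov equation}, Transport Theory Statist. Phys. 23 (1994), 411--453.
\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, \emph{Nonlinear instability of Vlasov--Maxwell systems in the classical and quasineutral limits}, SIAM J. Math. Anal. 48 (2016), 3444--3466.
\bibitem{HKNR18} D. Han-Kwan, T. T. Nguyen and F. Rousset, \emph{Long time estimates for the Vlasov--Maxwell system in the non-relativistic limit}, Comm. Math. Phys. 363 (2018), 389--434.
\bibitem{HKNR21} D. Han-Kwan, T. T. Nguyen and F. Rousset, \emph{On the linearized Vlasov--Poisson system on the whole space around stable homogeneous equilibria}, Comm. Math. Phys. 387 (2021), 1405--1440.
\bibitem{HKNR25} D. Han-Kwan, T. T. Nguyen and F. Rousset, \emph{Linear Landau damping for the Vlasov--Maxwell system in $\R^3$}, Ann. PDE 11 (2025), Paper No. 26.
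\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{\'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper}, Lecture Notes in Phys. 345, Springer, 1989, 118--197.
\bibitem{HP} Y. Hong and S. Pankavich, \emph{The nonrelativistic limit of scattering states for the Vlasov equation with short-range interaction potentials}, SIAM J. Math. Anal. 58 (2026), 3720--3750.
\bibitem{IPWW23} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, \emph{On the stability of homogeneous equilibria in the Vlasov--Poisson system on $\R^3$}, Class. Quantum Grav. 40 (2023), Paper No. 185007.
\bibitem{IPWW24} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, \emph{Nonlinear Landau damping for the Vlasov--Poisson system in $\R^3$: the Poisson equilibrium}, Ann. PDE 10 (2024), Paper No. 2.
\bibitem{LNX} H. Li, Q.-H. Nguyen and Z. Xue, \emph{Pointwise wave--damping for linearized Vlasov--Poisson: compactly supported radial equilibria and relativistic applications}, arXiv:2610.26600.
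\bibitem{MV} C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.
\bibitem{Nguyen} T. T. Nguyen, \emph{Landau damping and survival threshold}, J. Funct. Anal. 290 (2026), Paper No. 111357.
\bibitem{Schaeffer} J. Schaeffer, \emph{The classical limit of the relativistic Vlasov--Maxwell system}, Comm. Math. Phys. 104 (1986), 403--421.
\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.
\bibitem{Smith} M. Smith, \emph{The uniform-in-time electrostatic limit of the linearised Vlasov--Maxwell system: the Poisson equilibrium}, arXiv:2609.23908.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Weibel} E. S. Weibel, \emph{Spontaneously growing transverse waves in a plasma due to an anisotropic velocity distribution}, Phys. Rev. Lett. 2 (1959), 83--84.
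\end{thebibliography}
\end{document}
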